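\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}

\newcommand{\gthick}{\overline{\theta}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Geometric Thickness of Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{geometric thickness} of a graph is the least number of crossing-free
layers into which the edges of some straight-line drawing can be divided. For
$a\le b$, Dillencourt, Eppstein, and Hirschberg drew $K_{a,b}$ with
$\lceil a/2\rceil$ layers. We improve this bound asymptotically for every fixed
ratio $b/a$. We show that $\lceil (a+b+2)/6\rceil$ layers always suffice, which
reduces the bound for $K_{n,n}$ from $\lceil n/2\rceil$ to $n/3+O(1)$, against a
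lower bound of $n/4$. We also show that, uniformly for all $a\le b$, the
geometric thickness of $K_{a,b}$ is $a/2-\Theta(a^2/b)+O(1)$. In particular, the
smallest $b$ for which $\lceil a/2\rceil$ layers are necessary is
$\Theta(a^2)$, just as it is when edges may be curved.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Imagine that each of $a$ red terminals must be wired to each of $b$ blue
terminals. We may put the terminals wherever we like, but every wire must be
straight, and wires that cross must lie on different layers. One easy layout
puts the blue terminals on a line and half of the red terminals on each side of
it. A single layer can then carry all the wires of two red terminals, one from
each side, so $\lceil a/2\rceil$ layers are enough. How many of these layers can
a better layout save?

This is a question about \emph{geometric thickness}. For a graph $G$, this
quantity, written $\gthick(G)$, is the least $k$ such that the edges of some
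straight-line drawing of $G$ can be partitioned into $k$ crossing-free layers.
It was introduced by Kainen~\cite{Kain73} and developed by Dillencourt,
Eppstein, and Hirschberg~\cite{DEH}. Allowing curved edges gives the
\emph{thickness} $\theta(G)$, and requiring the vertices to be in convex
position gives the \emph{book thickness}~\cite{Bern79}. Geometric thickness is
not bounded by any function of the thickness~\cite{Epp04} or of the maximum
degree~\cite{BMW06}, and it is NP-hard to compute~\cite{DGM16}. See~\cite{DW18}
for further background.

For complete bipartite graphs with $2\le a\le b$, the bounds of~\cite{DEH} are
\begin{equation}
\left\lceil\frac{ab}{2a+2b-4}\right\rceil
\le \theta(K_{a,b})\le \gthick(K_{a,b})\le\left\lceil\frac a2\right\rceil .
\label{eq:old}
\end{equation}
The upper bound comes from the layout just described. The lower bound comes
from Euler's formula, and Beineke, Harary, and Moon~\cite{BHM64} proved that it
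equals the thickness whenever $a$ or $b$ is even. It is shown in~\cite{DEH} that
the two ends of~(\ref{eq:old}) agree when
\begin{equation}
b>\begin{cases}(a-2)^2/2,& a\text{ even},\\ (a-1)(a-2),& a\text{ odd},\end{cases}
\label{eq:threshold}
\end{equation}
and also that $\gthick(K_{6,6})=2$ and $\gthick(K_{6,8})=3$. For $K_{n,n}$ the
two ends differ by a factor of about two. To our knowledge, no asymptotic
improvement of~(\ref{eq:old}) has been published for any ratio $b/a$.

In Section~\ref{sect:bal} we place the vertices on four rays forming a pinwheel
and show that
\[
\gthick(K_{a,b})\le\left\lceil\frac{\lceil a/2\rceil+\lceil b/2\rceil}{3}\right\rceil .
\]
For $K_{n,n}$ this removes two thirds of the gap in~(\ref{eq:old}). Point sets
made of a few carefully aimed arms have been used before for a different
purpose, to avoid large families of pairwise crossing
segments~\cite{Aron94,ES19}.

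The pinwheel gives no improvement when $b\ge 2a$. In Section~\ref{sect:unbal} we
modify the collinear layout of~\cite{DEH} so that it saves layers at every
ratio. In Section~\ref{sect:tight} we compare our constructions with the lower
bound and obtain
\[
\frac a2-\frac{a^2}{2(a+b)}\;\le\;\gthick(K_{a,b})\;\le\;
\frac a2-\frac{a^2}{16(a+b)}+\frac32 .
\]
Thus, up to rounding, straight edges achieve at least one eighth of the saving
that is possible with curved edges. It also follows that the quadratic
threshold~(\ref{eq:threshold}) has the correct order of magnitude.
Section~\ref{sect:concl} tabulates the bounds for $K_{n,n}$ and describes what
remains open.

Call two edges \emph{independent} if they have four distinct endpoints. In each
construction we put the vertices at distinct points and verify that independent
edges of the same layer are disjoint segments. This is sufficient: disjointness
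survives a small perturbation of the points into general position, after which
adjacent edges meet only at their common endpoint and no edge contains a third
vertex.

\section{Upper Bounds for Nearly Balanced Graphs}
\label{sect:bal}

\begin{theorem}
\label{thm:pinwheel}
Let $\beta_0,\beta_1\ge0$ be integers with $k=\beta_0+\beta_1\ge1$. Then
\[
\gthick(K_{2k+2\beta_0,\;2k+2\beta_1})\le k .
\]
\end{theorem}

\begin{proof}
We read the index $j$ modulo $4$, and put $\beta_2=\beta_0$ and
$\beta_3=\beta_1$. Consider the rays
\[
\begin{array}{ll}
L_0=\{(1,y):y>0\}, & L_1=\{(x,1):x<0\},\\[0.3em]
L_2=\{(-1,y):y<0\}, & L_3=\{(x,-1):x>0\}.
\end{array}
\]
A quarter turn about the origin takes $L_j$ to $L_{j+1}$. The line containing
$L_{j+1}$ cuts $L_j$ into an unbounded part and a bounded part. Place $k$
\emph{outer} points in the interior of the unbounded part and $\beta_j$
\emph{inner} points in the interior of the bounded part. Together they form the
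\emph{arm} $A_j$. Number its points $v^j_1,\dots,v^j_{k+\beta_j}$, starting with
the one farthest from the origin, so that the outer points come first.

Color $A_0\cup A_2$ red and $A_1\cup A_3$ blue. The edges fall into four
\emph{bundles}, where $B_j$ consists of all edges between $A_j$ and $A_{j+1}$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.72]
\foreach \X/\R/\N in {0/0/a,8.5/90/b}{
 \begin{scope}[shift={(\X,0)}]
  \foreach \S in {0,180}{
   \begin{scope}[rotate=\R+\S]
    \foreach \u in {3,2,0.5}{
      \draw (1,2)--(-\u,1);
      \draw (-3,1)--(-1,-\u);
      \draw[dashed] (1,0.5)--(-\u,1);}
   \end{scope}}
  \foreach \u in {3,2,0.5}{
    \fill (1,\u) circle (3pt);
    \fill (-1,-\u) circle (3pt);
    \filldraw[fill=white] (-\u,1) circle (3pt);
    \filldraw[fill=white] (\u,-1) circle (3pt);}
  \node at (1,3.45) {$A_0$};
  \node at (-3.55,1) {$A_1$};
  \node at (-1,-3.45) {$A_2$};
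  \node at (3.55,-1) {$A_3$};
  \node at (0,-4.3) {(\N)};
 \end{scope}}
\end{tikzpicture}
\caption{The pinwheel for $\beta_0=\beta_1=1$. (a) The first layer. (b) The
second layer. Star edges are solid and hook edges are dashed.}
\label{fig:pinwheel}
\end{figure}

To describe layer $i$, where $1\le i\le k$, put
\[
s_j=\begin{cases} i, & j\text{ odd},\\ k+1-i,& j\text{ even}.\end{cases}
\]
From each bundle $B_j$ the layer takes the following edges (see
Figure~\ref{fig:pinwheel}):
\begin{enumerate}
\item The \emph{star}, which joins the outer point $v^j_{s_j}$ to every point of
$A_{j+1}$.
\item The \emph{hook}, which consists of the edges $v^{j+1}_c\,v^j_{k+d}$ with
$1\le c\le k+\beta_{j+1}$, $1\le d\le\beta_j$, and $\min(c,d)=s_{j+1}$.
\end{enumerate}
As $i$ varies, each $s_j$ takes every value in $\{1,\dots,k\}$ once. Since
$\min(c,d)\le\beta_j\le k$, every edge belongs to exactly one layer.

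The hook of $B_j$ is empty unless $s_{j+1}\le\beta_j$. For even $j$ this says
that $i\le\beta_0$, and for odd $j$ it says that $i>\beta_0$. Hence
\begin{equation}
\text{no layer contains hook edges from both $B_j$ and $B_{j+1}$.}
\label{eq:alternate}
\end{equation}

Now let $e$ and $f$ be independent edges of one layer. From here on we use only
the definitions of stars and hooks and property~(\ref{eq:alternate}), all of
which are unchanged by a cyclic shift of $j$. It is therefore enough to consider
three cases.

\medskip\noindent\underline{Case 1: $e,f\in B_0$.}
They cannot both be star edges, since they are independent. Apart from their
endpoints in $A_1$, the star edges lie strictly above the line $y=1$ and the
hook edges lie strictly below it. So we may assume that both are hook edges.
Writing $s=s_1$, independence forces them to be $v^1_s\,v^0_{k+d}$ and
$v^1_c\,v^0_{k+s}$ for some $c,d>s$. Each joins the leftward ray from the point
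$(1,1)$ to the downward ray from that point. On both rays, the endpoint of the
second edge is the one nearer to $(1,1)$. Hence the edges are disjoint.

\medskip\noindent\underline{Case 2: $e\in B_0$ and $f\in B_2$.}
Here $e$ lies in the half-plane $y>0$ and $f$ lies in the half-plane $y<0$.

\medskip\noindent\underline{Case 3: $e\in B_0$ and $f\in B_1$.}
Apart from its endpoint in $A_1$, the edge $f$ lies strictly below the line
$y=1$. This settles the case in which $e$ is a star edge. Otherwise $e$ is a
hook edge, and by~(\ref{eq:alternate}) $f$ is a star edge. With $s=s_1$ we then
have
\[
f=v^1_s\,z,\qquad e=v^1_c\,w,
\]
where $z\in A_2$, the point $w$ is an inner point of $A_0$, and $c\ge s$. By
independence, $c>s$.

Let $\ell$ be the line containing $f$. The outer point $v^1_s$ has $y=1$ and
$x<-1$, while $z$ has $y<0$ and $x=-1$. Thus every point of $\ell$ with
$0\le y\le1$ has $x<-1$. It follows that $w$, which has $x=1$ and $0<y<1$, is
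strictly to the right of $\ell$. So is $v^1_c$, which has the same height as
$v^1_s$ and a larger $x$-coordinate. Therefore $e$ does not meet $\ell$.
\end{proof}

The case $\beta_0=\beta_1=1$ recovers the bound $\gthick(K_{6,6})\le2$
of~\cite{DEH}.

\begin{corollary}
\label{cor:third}
For all positive integers $a\le b$,
\[
\gthick(K_{a,b})\le\left\lceil\frac{\lceil a/2\rceil+\lceil b/2\rceil}{3}\right\rceil
\le\left\lceil\frac{a+b+2}{6}\right\rceil .
\]
In particular, $\gthick(K_{n,n})\le\lceil (n+1)/3\rceil$, and every bipartite
graph with $N$ vertices has geometric thickness at most $\lceil (N+2)/6\rceil$.
\end{corollary}

\begin{proof}
Let $a'=\lceil a/2\rceil$, $b'=\lceil b/2\rceil$, and $k=\lceil(a'+b')/3\rceil$.
If $a'\le k$, use the collinear layout. Otherwise $k<a'\le 3k/2$, so
$\beta_0=a'-k$ and $\beta_1=2k-a'$ are nonnegative and sum to $k$. We have
$k+\beta_0=a'$ and $k+\beta_1=3k-a'\ge b'$. Hence $K_{a,b}$ is a subgraph of the
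graph in Theorem~\ref{thm:pinwheel}.
\end{proof}

\section{Upper Bounds for Unbalanced Graphs}
\label{sect:unbal}

\begin{theorem}
\label{thm:unbal}
For all positive integers $a\le b$,
\[
\gthick(K_{a,b})\le\left\lceil\frac a2\right\rceil
-\left\lfloor\frac{a^2}{8a+16b}\right\rfloor .
\]
\end{theorem}

We keep the blue points on a line. A star that joins one red point to all of
them leaves many thin triangular faces. Another red point lying in such a face
can be joined to its two blue corners within the same layer. If we arrange for
this to happen in many layers, that point acquires all of its edges to a long
block of blue points at no cost.

The difficulty is to convert these free edges into a saving of whole layers. We
will have a different group of red points for each block, and the remaining
edges of neighboring groups cross one another. We resolve this with further red
points, placed behind the centers of the stars, each of which can share a layer
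with either of two neighboring groups.

\begin{lemma}
\label{lem:blocks}
Let $p$, $t$, and $d$ be positive integers, and let $h=p+2td-1$. Then
$K_{2h,\,2pt}$ has a drawing with $h-d$ layers in which the $2pt$ blue points
are collinear.
\end{lemma}

\begin{proof}
Put $q=p+d-1$, and choose $\varepsilon>0$ with $(4q+1)\varepsilon<1/16$. The
blue points form $t$ blocks on the $x$-axis,
\[
Z_j=\{\,(j+(4g\pm1)\varepsilon,\;0):1\le g\le p\,\},\qquad 1\le j\le t .
\]
The two points with given $j$ and $g$ are consecutive among the blue points. We
call them \emph{pair $g$ of $Z_j$}. Above the axis we place three kinds of red
points:
\begin{align*}
T&=\{\,T_i=(-4i\varepsilon,\;2):1\le i\le q\,\},\\
R_j&=\{\,r_{j,s}=(j/2-2s\varepsilon,\;1):0\le s<d\,\}, && 1\le j\le t,\\
F_j&=\{\,f_{j,s}=(-j-1/2+s\varepsilon,\;4):0\le s<d\,\}, && 1\le j<t .
\end{align*}
There are $q+(2t-1)d=h$ of these. We will divide their edges into
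$q+2(t-1)d=h-d$ layers. The other $h$ red points are their mirror images in the
$x$-axis, and each mirrored edge goes in the same layer as its original. Edges
on opposite sides of the axis can meet only at a common blue endpoint, so it
suffices to consider the upper half-plane.

There are three types of layers:
\begin{enumerate}
\item For $1\le i\le q$, one layer joins $T_i$ to every blue point. For all $j$
and $s$ with $1\le i-s\le p$, it also joins $r_{j,s}$ to both points of pair
$i-s$ of $Z_j$.
\item For $1\le j<t$ and $0\le s<d$, one layer joins $f_{j,s}$ to
$Z_1\cup\dots\cup Z_j$ and joins $r_{j,s}$ to $Z_{j+1}\cup\dots\cup Z_t$.
\item For $1\le j<t$ and $0\le s<d$, one layer joins $r_{j+1,s}$ to
$Z_1\cup\dots\cup Z_j$ and joins $f_{j,s}$ to $Z_{j+1}\cup\dots\cup Z_t$.
\end{enumerate}
Every edge at a point $T_i$ or $f_{j,s}$ appears exactly once in this list. The
point $r_{j,s}$ is joined to the blocks after $Z_j$ in a layer of type~2, and to
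the blocks before $Z_j$ in a layer of type~3. It is joined to pair $g$ of $Z_j$
in the layer of type~1 with $i=g+s$, which exists because $1\le g+s\le q$. So
the layers partition the edges, and it remains to check that none has a
crossing.

\medskip\noindent\underline{Type 1.}
The triangles formed by $T_i$ and two consecutive blue points have disjoint
interiors, and the edges at $T_i$ lie on their boundaries. The point $r_{j,s}$
is the midpoint of the segment from $T_i$ to $(j+4(i-s)\varepsilon,\,0)$. When
$1\le i-s\le p$, the latter point is the midpoint of pair $i-s$ of $Z_j$. So
$r_{j,s}$ is interior to the triangle formed by $T_i$ and that pair, and so are
its two edges, apart from their blue endpoints. For fixed $i$, different choices
of $(j,s)$ give different triangles. Hence there is no crossing.

\medskip\noindent\underline{Type 2.}
Consider the affine function
\[
\varphi(x,y)=x-j+\Bigl(\frac j2+\frac18\Bigr)y .
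\]
If $\varepsilon$ were zero, $\varphi$ would equal $0$ on $F_j$, $1/8$ on $R_j$,
and $m-j$ on $Z_m$. The terms involving $\varepsilon$ change each of these
values by less than $1/16$. Thus $\varphi<1/16$ on
$F_j\cup Z_1\cup\dots\cup Z_j$, while $\varphi>1/16$ on
$R_j\cup Z_{j+1}\cup\dots\cup Z_t$. The line $\varphi=1/16$ separates the two
stars of the layer.

\medskip\noindent\underline{Type 3.}
Use instead
\[
\psi(x,y)=x-j-1+\Bigl(\frac j2+\frac38\Bigr)y .
\]
Up to errors smaller than $1/16$, this equals $0$ on $F_j$, $-1/8$ on $R_{j+1}$,
and $m-j-1$ on $Z_m$. Thus $\psi<-1/16$ on $R_{j+1}\cup Z_1\cup\dots\cup Z_j$,
while $\psi>-1/16$ on $F_j\cup Z_{j+1}\cup\dots\cup Z_t$. Again a line separates
the two stars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbal}]
Let
\[
H=\left\lceil\frac a2\right\rceil,\qquad
p=\left\lceil\frac H2\right\rceil,\qquad
t=\left\lceil\frac b{2p}\right\rceil,\qquad
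d=\left\lfloor\frac{a^2}{8a+16b}\right\rfloor .
\]
If $d=0$, the original collinear layout suffices, so assume that $d\ge1$. Since
$2p\ge H$, we have $t<(b+H)/H$. Since $x^2/(b+x)$ is increasing for $x>0$, we
also have
\[
d\le\frac{(a/2)^2}{4(b+a/2)}\le\frac{H^2}{4(b+H)} .
\]
Therefore $2td<H/2$. As $p-1<H/2$, the number $h=p+2td-1$ is smaller than $H$.

Take the drawing of Lemma~\ref{lem:blocks} and add $H-h$ red points on each side
of the blue line. Each new layer can carry all edges of one new point from each
side. This gives a drawing of $K_{2H,\,2pt}$, which contains $K_{a,b}$, with
$(h-d)+(H-h)=H-d$ layers.
\end{proof}

\section{Comparison with the Lower Bound}
\label{sect:tight}

We can now determine, up to a constant factor and rounding, how many layers of
the collinear layout can be saved.

\begin{theorem}
\label{thm:main}
For all integers $2\le a\le b$,
\[
\frac a2-\frac{a^2}{2(a+b)}\;\le\;\theta(K_{a,b})\;\le\;\gthick(K_{a,b})\;\le\;
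\frac a2-\frac{a^2}{16(a+b)}+\frac32 .
\]
\end{theorem}

\begin{proof}
The leftmost expression equals $ab/(2a+2b)$, so the first two inequalities
follow from~(\ref{eq:old}). The last follows from Theorem~\ref{thm:unbal},
because $\lceil a/2\rceil\le(a+1)/2$, $\lfloor x\rfloor>x-1$, and
$8a+16b\le16(a+b)$.
\end{proof}

\begin{corollary}
\label{cor:threshold}
For $a\ge2$, let $b^*(a)$ be the least $b\ge a$ such that
$\gthick(K_{a,b})=\lceil a/2\rceil$. Then
\[
\frac{a^2}{16}-\frac a2<b^*(a)\le a^2 .
\]
\end{corollary}

\begin{proof}
The upper bound follows from~(\ref{eq:threshold}). If $a\le b\le a^2/16-a/2$,
then $a^2\ge 8a+16b$, so Theorem~\ref{thm:unbal} saves at least one layer.
\end{proof}

For some small graphs the pinwheel meets the lower bound exactly.

\begin{corollary}
\label{cor:exact}
The graphs $K_{7,7}$, $K_{8,8}$, and $K_{8,10}$ have geometric thickness $3$.
The graphs $K_{11,11}$, $K_{12,12}$, and $K_{10,14}$ have geometric thickness
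$4$.
\end{corollary}

\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:pinwheel} with
$(\beta_0,\beta_1)=(1,2)$, $(2,2)$, and $(1,3)$. For the lower bounds,
apply~(\ref{eq:old}) to $K_{7,7}$, $K_{11,11}$, and $K_{10,14}$, noting that
$49/24>2$, $121/40>3$, and $140/44>3$.
\end{proof}

\section{Final Remarks}
\label{sect:concl}

\begin{table}[tb]
\caption{Bounds on $\gthick(K_{n,n})$. Lower bounds are from~(\ref{eq:old}) and
upper bounds are from Corollary~\ref{cor:third}. The last row is the earlier
general upper bound.}
\label{tb:numbers}
\medskip
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$n$ & 5--6 & 7--8 & 9--10 & 11--12 & 13--14 & 15--16 & 17--18 & 30 & 60\\\hline
LB & 2 & 3 & 3 & 4 & 4 & 5 & 5 & 8 & 16\\
UB & 2 & 3 & 4 & 4 & 5 & 6 & 6 & 10 & 20\\\hline
$\lceil n/2\rceil$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 15 & 30\\\hline
\end{tabular}
\end{table}

We have shown that the bound $\lceil a/2\rceil$ on $\gthick(K_{a,b})$ is
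asymptotically too large at every fixed ratio $b/a$, and we have found the order
of magnitude of the excess. Table~\ref{tb:numbers} lists the resulting bounds
for $K_{n,n}$. We have not determined the leading constant at any fixed ratio,
and our lower bounds are the classical ones. The following questions remain.
\begin{enumerate}
\item What is the asymptotic value of $\gthick(K_{n,n})/n$? All of its limit
points lie in $[1/4,1/3]$. In particular, is it bounded away from $1/4$, the
value for curved edges?
\item The two savings in Theorem~\ref{thm:main} differ by a factor of eight.
What is the correct constant when $b/a$ is large? Is $b^*(a)$ asymptotic to the
threshold in~(\ref{eq:threshold})?
\item Does $K_{9,9}$ have geometric thickness three? It is the smallest balanced
case that our bounds leave open.
\item Can the bound $\gthick(K_n)\le\lceil n/4\rceil$ of~\cite{DEH} be improved
by a constant factor? Our constructions do not decide this.
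\end{enumerate}

\end{document}
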